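\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{Random Yukawa matrices and the weak scale:\\
An analytic weight for quark and lepton masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives the joint distribution of the three fermion masses of a
given charge when the Yukawa matrix elements are drawn independently from any
broad weight. It also determines exactly which power law weights allow the
existence of atoms to confine the Higgs vacuum expectation value.
\end{abstract}

\section{Introduction}

This paper concerns theories in which the parameters of the Standard Model
change from one domain of the universe to another. Donoghue~\cite{talk}
described two consequences of this idea. The fermion masses become a sample
from a weight, which he found to be near $1/m^\delta$ with $\delta$ between
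about $0.85$ and $1$~\cite{weight}. The Higgs vev $v$ is restricted, because
atoms require some light fermions~\cite{ABDS}.

A fundamental theory supplies Yukawa matrices, and the masses appear only after
diagonalization. To test the theory we must know how a weight for the matrix
elements turns into one for the masses. Donoghue, Dutta and Ross~\cite{DDR}
posed this question and, lacking an analytic answer, studied it by simulation.
Hall, Salem and Watari~\cite{HSW} found an approximate formula for the scale
invariant case by dropping the seesaw contributions to the masses. The
consequences for $v$ were explored numerically by Donoghue, Dutta, Ross and
Tegmark~\cite{DDRT}.

I obtain three results for the ensemble of ref.~\cite{DDR}. The first is the
joint distribution of the masses for an arbitrary weight, with an error that is
proved to vanish as the weight becomes broad. It is elementary for all power
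laws, and it shows that the seesaw terms matter at leading order. The second is
a direct likelihood fit of the underlying exponent. The third, which needs no
broadness assumption, is the power with which the probability of atoms falls at
large $v$. It is $6$ if the weight has a lower endpoint, and
$\min\{6,9(1-\delta)\}$ if it does not. All numerical values that I derive come
from substitution in the formulas below.

\section{From Yukawa matrices to masses}

In each charge sector let $Y$ be a $3\times3$ matrix with independent elements.
The moduli follow a weight $\rho(h)$ with upper endpoint $h_+$, and the phases
are uniform and independent of the moduli. The three sectors are independent.
The masses are $h_kv/\sqrt2$, where $h_1\ge h_2\ge h_3$ are the singular values
of $Y$. Put
\[
X_{ij}=\ln\frac{h_+}{|Y_{ij}|},\qquad \ell_k=\ln\frac{h_+}{h_k}.
\]
Let $p(x)$ be the density of $X_{ij}$ and $S(x)=\int_x^\infty p$. A broad weight
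is one for which $\epsilon=\sup p$ is small.

A $k$-matching is a set of $k$ entries in distinct rows and columns. Its cost is
the sum of the $X_{ij}$ on it. Let $W_k$ be the least cost of a $k$-matching,
with $W_0=0$, and let $s_k=W_k-W_{k-1}$. It is known from max-plus algebra that
such differences govern hierarchical singular values~\cite{maxplus}, and
matchings have been used for fermion mass exponents in ref.~\cite{LTT}. Here we
need an error estimate. There is an absolute constant $c$ such that, for every
weight,
\begin{equation}\label{err}
\langle\,|\ell_k-s_k|\,\rangle\le c\,\epsilon .
\end{equation}
The $s_k$ are typically at least of order $1/\epsilon$, so the relative error
is of order $\epsilon^2$.

To prove this, set $h_+=1$ and $\Delta_k=\ln(h_1\cdots h_k)+W_k$. The product
$h_1\cdots h_k$ is the operator norm of the matrix of $k\times k$ minors. It is
therefore at least the modulus of the minor containing the best matching. By
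Jensen's formula, the average of $\ln|z+z'e^{i\phi}|$ over $\phi$ is at least
$\ln|z'|$. Applying this in turn to the $k$ phases on that matching gives
$\langle\Delta_k\rangle\ge0$.

The norm is also at most the sum of the moduli of all terms in all the minors.
There is one term for each $k$-matching, and there are at most 18 of these.
Hence $\Delta_k\le\ln(1+17e^{-G})$, where $G$ is the gap in cost between the two
best matchings.

The gap is controlled by the isolation argument of ref.~\cite{MVV}. The second
best matching has an entry $(i,j)$ which the best one lacks. Then $G$ is the
least cost with that entry minus the least cost without it. This difference is
$X_{ij}$ plus a function of the other entries. Summing over the nine possible
entries gives $\Pr(G\le x)\le9\epsilon x$. Since $\langle\Delta_k\rangle\ge0$,
\[
\langle|\Delta_k|\rangle\le2\langle\max(\Delta_k,0)\rangle
\le18\,\epsilon\int_0^\infty\ln(1+17e^{-x})\,dx .
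\]
Equation (\ref{err}) follows from $s_k-\ell_k=\Delta_k-\Delta_{k-1}$.

\section{The weight for three generations}

Much is known about matchings when $p(x)=e^{-x}$. Nair, Prabhakar and
Sharma~\cite{NPS} found the distribution of each $s_k$ separately, which leaves
their correlations undetermined~\cite{Nair}. Alm and Sorkin~\cite{AS} showed how
to find that of $W_k$ for $k\le4$, and W\"astlund~\cite{W} has recently done so
for all $k$. A likelihood for the masses requires the joint distribution, and we
want it for every $p$.

For $\alpha<\beta\le\gamma$ write
\[
\Pr(s_1\in d\alpha,\ s_2\in d\beta,\ s_3>\gamma)=\Phi\,d\alpha\,d\beta ,
\]
so that the joint density is $f=-\partial_\gamma\Phi$. The weight for a single
mass, on a logarithmic scale, is the average of the three marginals of $f$. Put
\[
t=\beta-\alpha,\qquad u=\gamma-\beta,\qquad \bar x=\alpha+\beta-x .
\]

Consider six nonnegative variables $(\xi_1,\xi_2,\eta_1,\eta_2,\zeta_1,\zeta_2)$,
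each carrying a label. The label $x$ assigns the measure $p(x+y)\,dy$ on $y>0$,
which has total mass $S(x)$. The label $\bullet$ assigns a unit mass at zero.
Let $N$, as a function of the six labels in this order, be the product measure
of the set on which all four sums
\begin{equation}\label{sums}
\xi_1+\eta_1,\qquad \xi_2+\eta_2,\qquad
\xi_1+\zeta_1+\eta_2,\qquad \xi_2+\zeta_2+\eta_1
\end{equation}
exceed $u$. The main result is that, for every weight,
\begin{align}
\Phi=36\,p(\alpha)S(\gamma)\Big\{&p(\beta)\,N(\beta,\beta,\alpha,\beta,\alpha,\beta)
+\int_\alpha^\beta dx\,p(x)\big[\,p(\beta)\,N(x,\beta,\bar x,\beta,\bar x,\bullet)
\nonumber\\
&+p(\beta)\,N(\bullet,\beta,\bar x,\beta,\bar x,x)
+p(\bar x)\,N(x,\beta,\beta,\bar x,\beta,\bullet)\big]\Big\}.\label{main}
\end{align}

For the proof we may ignore ties, which have probability zero. Place the
smallest entry at $X_{11}=\alpha$, which gives a factor 9. Call the entries with
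$i,j\ge2$ the lower block. If a 2-matching contains an entry of the lower block,
replacing its other entry by $X_{11}$ cannot raise the cost. The best 2-matching
is therefore of type $X_{11}+X_{22}$ or of type $X_{12}+X_{21}$. Each type has
four placements, which completes the factor 36.

For the first type $X_{22}=\beta$, the rest of the lower block exceeds $\beta$,
and
\[
\min(X_{12},X_{13})+\min(X_{21},X_{31})>\alpha+\beta .
\]
This divides into three cases.
\begin{itemize}
\item[I.] $X_{12},X_{13}>\beta$ and $X_{21},X_{31}>\alpha$. Here set $x=\beta$.
\item[II.] $X_{12}=x\in(\alpha,\beta)$, $X_{13}>x$ and $X_{21},X_{31}>\bar x$.
\item[III.] $X_{13}=x\in(\alpha,\beta)$, $X_{12}>x$ and $X_{21},X_{31}>\bar x$.
\end{itemize}
The second type gives one more case.
\begin{itemize}
\item[IV.] $X_{12}=x\in(\alpha,\beta)$, $X_{21}=\bar x$, $X_{13}>x$,
$X_{31}>\bar x$, and the whole lower block exceeds $\beta$.
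\end{itemize}
The entries with specified values supply the explicit factors of $p$ in
(\ref{main}), with unit Jacobian. Every other entry is subject only to its own
lower bound. Name the excesses over these bounds as follows.
\[
\begin{array}{c|cccccc}
&\xi_1&\xi_2&\eta_1&\eta_2&\zeta_1&\zeta_2\\ \hline
\text{I, II, III}&X_{13}-x&X_{23}-\beta&X_{31}-\bar x&X_{32}-\beta&X_{21}-\bar x&X_{12}-x\\
\text{IV}&X_{13}-x&X_{23}-\beta&X_{32}-\beta&X_{31}-\bar x&X_{22}-\beta&0
\end{array}
\]
Now $s_3-\beta=W_3-\alpha-2\beta$, so subtract $\alpha+2\beta$ from the cost of
each of the six 3-matchings. The cheaper of the two which contain $X_{33}$ gives
$X_{33}-\beta$. In each case the other four give exactly the sums (\ref{sums}).
Requiring all of these to exceed $u$ yields $S(\gamma)N$, and (\ref{main}) is
proved.

The function $N$ is easy to evaluate. If the first two sums in (\ref{sums})
exceed $u$, the last two add up to more than $2u$, so at most one of them can
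fail. Writing $M$ for the measure and $Z_i$ for the total mass of $\zeta_i$, we
subtract two disjoint events:
\begin{align}
N={}&Z_1Z_2\,M(\xi_1+\eta_1>u)\,M(\xi_2+\eta_2>u)\nonumber\\
&-\sum_{(i,j)=(1,2),(2,1)}Z_j\int_{\xi_i+\zeta_i+\eta_j\le u}
M(\eta_i>u-\xi_i)\,M(\xi_j>u-\eta_j)\;dM(\xi_i,\zeta_i,\eta_j).\label{N}
\end{align}

\section{Power law weights}

Take $\rho(h)\propto h^{-\delta}$ on $h_-<h<h_+$. Put $a=1-\delta$ and
$L=\ln(h_+/h_-)$. The case $h_-=0$ is allowed when $a>0$. With
$g(y)=(1-e^{-ay})/a$, and $g(y)=y$ at $a=0$, we have
\[
p(x)=\frac{e^{-ax}}{g(L)},\qquad
S(x+y)=p(x)\,[\,g(L-x)-g(y)\,]\quad (x+y\le L).
\]
The factor $S(\gamma)$ restricts us to $\gamma<L$. All labels in (\ref{main})
are at most $\beta$, so these expressions apply throughout (\ref{N}). Let
$A,B,C,P,R$ be the values of $g(L-\cdot)$ at $\alpha,\beta,\gamma,x,\bar x$
respectively.

Six integrals occur, all over the triangle $y,z>0$, $y+z<u$ with measure
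$e^{-a(y+z)}dy\,dz$. Let $\mu_0,\mu_1,\mu_2$ be the integrals of $1$, $g(u-y)$
and $g(u-y)g(u-z)$. Let $\nu_0,\nu_1,\nu_2$ be the same integrals with an extra
factor $g(u-y-z)$. With $w=au$ and $E=e^{-w}$,
\begin{align*}
a^2\mu_0&=1-(1+w)E,\\
a^3\mu_1&=1-2wE-E^2,\\
a^4\mu_2&=1+(1-3w)E-(2-\tfrac12w^2)E^2,\\
a^3\nu_0&=1-(1+w+\tfrac12w^2)E,\\
a^4\nu_1&=1+(1-2w-\tfrac12w^2)E-(2+w)E^2,\\
a^5\nu_2&=1+(3-3w-\tfrac12w^2)E-(3+3w-\tfrac12w^2)E^2-E^3 .
\end{align*}
Define $\mu(y,z)=\mu_0yz-\mu_1(y+z)+\mu_2$, and $\nu(y,z)$ in the same way.
Since $p(x)p(\bar x)=p(\alpha)p(\beta)$, the four cases carry the same product
of densities. Removing it, eq.~(\ref{N}) gives
\begin{align*}
V_{\rm I}&=AB(AB-\mu_0)(B^2-\mu_0)-B\,\nu(A,B)-A\,\nu(B,B),\\
V_{\rm II}&=R\,[(PR-\mu_0)(B^2-\mu_0)-\mu(P,B)]-\nu(R,B),\\
V_{\rm III}&=P\,[R-g(u)]\,[RB^2-(R+B)\mu_0+\mu_1],\\
V_{\rm IV}&=B\,[(PB-\mu_0)(RB-\mu_0)-\mu(P,R)]-\nu(B,B).
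\end{align*}
The joint density for every power law is therefore
\begin{equation}\label{power}
f=36\,p(\alpha)^3p(\beta)^5p(\gamma)\,(V-C\,\partial_uV),\qquad
V=V_{\rm I}+\int_\alpha^\beta(V_{\rm II}+V_{\rm III}+V_{\rm IV})\,dx .
\end{equation}
The remaining integrand is a polynomial in $e^{\pm ax}$, or in $x$ when $a=0$.
Two cases deserve to be written out.

\paragraph{No lower endpoint.}
Here $A=B=C=P=R=1/a$, and
\[
a^6V_{\rm I}=(4w-1)E^2+2E^3,\quad
a^5V_{\rm II}=a^5V_{\rm IV}=3wE^2+E^3,\quad
a^5V_{\rm III}=2E^2-E^3 .
\]
This gives
\begin{equation}\label{exp}
f=36a^3e^{-3a(\alpha+\beta+\gamma)}
\left[18a^2tu+12au-7+(8+4at)e^{-au}\right].
\end{equation}
Earlier results provide two checks. For $a=1$ and $q=3+z_3$, eq.~(\ref{exp})
implies
\[
\langle e^{-z_1\alpha-z_2t-z_3u}\rangle=
\frac{36\,[(6+z_2)(q^2+5q+12)+4q^2+18q+18]}{(9+z_1)(6+z_2)^2\,q^2(q+1)} .
\]
At $z_1=z_2=z_3$ this is $36/[q^2(q+1)]$. Thus $s_3$ is distributed as a sum of
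independent exponentials of rates $3,4,3$, as found in ref.~\cite{NPS}.
Restoring $a$, its density is
\begin{equation}\label{f3}
f_3(\gamma)=36a\,e^{-3a\gamma}\,(a\gamma-1+e^{-a\gamma}).
\end{equation}
At $(z_1,z_2,z_3)=-(3z,2z,z)$ we get
$6(162-90z+16z^2-z^3)/[(4-z)(3-z)^5]$, which is W\"astlund's expression for
$\langle e^{zW_3}\rangle$~\cite{W}.

\paragraph{The scale invariant weight.}
At $\delta=1$ the quantities $A,B,C$ are the logarithmic distances from the
lower endpoint, with $t=A-B$ and $u=B-C$. The $\mu_n$ become $u^2/2$, $u^3/3$,
$5u^4/24$, and the $\nu_n$ become $u^3/6$, $u^4/8$, $11u^5/120$. Let
$J=\int PR\,dx=t(AB+t^2/6)$. Then
\begin{equation}\label{flat}
f=\frac{36}{L^9}\,(V-C\,\partial_uV),\qquad V=\sum_{n=0}^5c_nu^n,
\end{equation}
where
\begin{align*}
c_0&=A^2B^4+JB^2(A+2B),&
c_1&=-JB^2,\\
c_2&=-\tfrac12J(A+4B)-\tfrac14B^2(A+B)(5A-3B),&
c_3&=\tfrac76J-\tfrac13AB^2+\tfrac16tB(4A+3B),\\
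c_4&=\tfrac18B(5A+B)+\tfrac1{12}t(4B-A),&
c_5&=-\tfrac{11}{120}(3A-B).
\end{align*}
This replaces the approximation $36A^4B^2/L^9$ of ref.~\cite{HSW}.

Averages follow by homogeneity, with $A=1$ inside the integrals:
\[
\frac{\langle B\rangle}{L}=\frac{18}5\int_0^1B^2c_0\,dB=\frac{3079}{4200},\qquad
\frac{\langle u\rangle}{L}=\frac{18}5\sum_n\int_0^1\frac{c_nB^{n+2}\,dB}{(n+1)(n+2)}
=\frac{5087}{16800}.
\]
The means of $A/L$, $B/L$ and $C/L$ are thus $0.900$, $0.733$ and $0.430$, where
ref.~\cite{HSW} has $0.90$, $0.72$ and $0.36$. The density of $C/L$ at zero is
$\frac92\int_0^1V|_{u=B}\,dB=199/560$, where the approximation gives $3/2$.
Those authors expected their formula to be unreliable at small masses. We now
see that it is off there by a factor of four, however large $L$ may be.

We can also account for an effect seen in ref.~\cite{DDR}. The mean of $s_k/L$
over the three generations is $1049/3360$. A mass weight $1/m^{\delta'}$ on the
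same range has this mean if $(1-\delta')L\simeq2.47$. For their range,
$L=13.9$, this gives $\delta'=0.82$. Their simulation gave about $0.84$.

\section{The observed masses}

Ref.~\cite{DDR} fitted the nine masses as independent draws. It found
$1.02\pm0.08$ for the exponent with a lower endpoint, and
$0.86^{+0.04}_{-0.05}$ without one. The exponent of the matrix elements was then
estimated as $1.16$ from simulated histograms. With (\ref{power}) it can be
fitted directly, at leading order in $\epsilon$.

I use the couplings at $M_Z$ of Antusch, Hinze and Saad~\cite{AHS}, and
$h_+=1.26$ as in ref.~\cite{DDRT}. For the up quarks, down quarks and charged
leptons respectively, $(\ell_1,\ell_2,\ell_3)$ is
\[
(0.265,\ 5.869,\ 12.095),\qquad(4.348,\ 8.323,\ 11.312),\qquad
(4.843,\ 7.675,\ 13.025).
\]
The table gives $\ln\mathcal L=\sum\ln(f/36)$, summed over the three sectors.
The value $L=13.88$ corresponds to the endpoint $h_-=1.18\times10^{-6}$ of
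refs.~\cite{DDR,DDRT}.
\begin{center}\small
\begin{tabular}{ccc|ccc|ccc}
$L$&$\delta$&$\ln\mathcal L$&$L$&$\delta$&$\ln\mathcal L$&$L$&$\delta$&$\ln\mathcal L$\\ \hline
13.88&1.00&$-32.7$&17&1&$-31.1$&$\infty$&0.92&$-33.6$\\
13.88&1.16&$-27.8$&20&1&$-31.0$&$\infty$&0.94&$-33.1$\\
13.88&1.24&$-28.0$&25&1&$-31.7$&$\infty$&0.96&$-33.8$\\
13.88&1.32&$-29.4$&&&&&&
\end{tabular}
\end{center}
Interpolating, and assigning errors by $\Delta\ln\mathcal L=\frac12$, we find
\begin{equation}\label{fit}
\delta=1.19\pm0.07\quad(h_-=1.18\times10^{-6}),\qquad
\delta=0.94\pm0.02\quad(h_-=0).
\end{equation}
The first fit is better than the second by about $5.3$ in $\ln\mathcal L$,
although its endpoint was chosen with knowledge of the electron mass. It is
better than exact scale invariance by about $5$ at the same endpoint, and by
about $3$ if the endpoint of the scale invariant weight is adjusted. A nearly
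scale invariant spectrum thus favors an underlying weight steeper than $1/h$.

\section{The Higgs vev with variable Yukawa couplings}

The original bound on $v$ held the Yukawa couplings fixed~\cite{ABDS}. When they
vary, small couplings can compensate for a large vev. The danger of such a
runaway was recognized in ref.~\cite{DDRT} and stressed by Gedalia, Jenkins and
Perez~\cite{GJP}. For power law matrices we can say exactly when it occurs.

Measure $v$ in units of the QCD scale and neglect the logarithmic running of the
couplings. As in ref.~\cite{DDRT}, take the atomic constraints of Damour and
Donoghue~\cite{DD},
\begin{equation}\label{atoms}
m_u+m_d\le18\ {\rm MeV},\qquad m_d-m_u-1.67\,m_e\ge0.83\ {\rm MeV},
\end{equation}
imposed on the lightest mass in each sector. Let $\mathcal A(v)$ be the
probability that they hold, and define
\[
\kappa=\begin{cases}6,&h_->0,\\ \min\{6,\,9(1-\delta)\},&h_-=0.\end{cases}
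\]
Then for every $\kappa'<\kappa$ there are positive constants $c,c'$ such that,
at large $v$,
\begin{equation}\label{tail}
c\,v^{-\kappa}\le\mathcal A(v)\le c'\,v^{-\kappa'} .
\end{equation}
This statement is about the true singular values and does not use (\ref{err}).
The proof needs only that the region (\ref{atoms}) is bounded and contains a
box. I again set $h_+=1$.

\paragraph{The upper bound.}
Let $b=\kappa/9\le2/3$. The weight is at most a constant times $bh^{b-1}$, so it
is enough to treat the latter. For it we may write $Y_{ij}=r_{ij}z_{ij}$ with
independent factors. Here $z_{ij}$ is uniform in the unit disk. The factor
$r_{ij}$ equals 1 with probability $b/2$, and otherwise has density $br^{b-1}$
on $(0,1)$. Indeed, the moments of the modulus agree:
\[
\left[\frac b2+\Big(1-\frac b2\Big)\frac b{b+n}\right]\frac2{2+n}=\frac b{b+n}.
\]
For $0<\theta<2$, the average of $|z_0+z|^{-\theta}$ over the disk is greatest at
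$z_0=0$, where it equals $2/(2-\theta)$. The determinant is affine in each
entry. Averaging successively over the three entries of any permutation $\pi$
therefore gives
\[
\langle|\det Y|^{-\theta}\rangle_z\le\Big(\frac2{2-\theta}\Big)^3
\prod_ir_{i\pi(i)}^{-\theta}.
\]
Take the geometric mean of this bound over the three cyclic permutations. The
product becomes $\prod_{i,j}r_{ij}^{-\theta/3}$, which has a finite average for
$\theta<3b$. Since $h_1,h_2\le3$, we have $h_3\ge|\det Y|/9$. Markov's
inequality gives $\Pr(h_3\le y)\le{\rm const}\cdot y^\theta$. Atoms need
$h_3\le{\rm const}/v$ in three independent sectors, and the upper bound follows.

\paragraph{The lower bound.}
It suffices to show that $\Pr(vh_3\in I)\ge{\rm const}\cdot v^{-\kappa/3}$ for
any open interval $I$ of positive numbers. Choose $h_0$ strictly between the
endpoints, and let $Y_0$ be $h_0$ times the rank two matrix with rows $(1,1,1)$,
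$(1,-1,1)$, $(1,1,1)$. There are two ways to make a light fermion.

The first is a cancellation. Near $Y_0$,
\[
h_3=\frac{|\det Y|}{h_1h_2}=K(Y)\,|Y_{33}-Y_*| ,
\]
where $K$ is continuous and positive, and $Y_*$ depends continuously on the
other eight entries. Keep those entries in a small fixed neighborhood, so that
$K$ is nearly constant. Then $vh_3\in I$ holds for $Y_{33}$ in an annulus about
$Y_*$ of area proportional to $v^{-2}$. The density is bounded below there, so
the probability is at least ${\rm const}\cdot v^{-2}$.

The second, available when $h_-=0$, is a small row. Keep the first two rows near
those of $Y_0$ and write the third as $\mathbf z/v$. As $v\to\infty$, the
quantity $vh_3=v|\det Y|/(h_1h_2)$ converges locally uniformly to a continuous
function. This function is homogeneous of degree one in $\mathbf z$ and is not
identically zero. Hence $vh_3\in I$ on a fixed open set of $\mathbf z$ and of the
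first two rows. That set has probability proportional to $v^{-3a}$. Taking the
larger of the two contributions proves (\ref{tail}).

\paragraph{The criterion.}
Suppose the prior is $v^{n-1}dv$ with $n>0$. Ref.~\cite{DDRT} takes $n=1$, while
a prior flat in the Higgs mass parameter has $n=2$. By (\ref{tail}), the
distribution $v^{n-1}\mathcal A(v)$ is integrable at large $v$ if and only if
\[
n<\kappa .
\]
Otherwise the typical vev grows without limit as the ultraviolet cutoff is
raised. Any lower endpoint confines $v$ for both priors, although cancellations
leave a power law tail. Without an endpoint we need $\delta<8/9$ for $n=1$ and
$\delta<7/9$ for $n=2$. The value $0.94$ in (\ref{fit}) gives
$\kappa\simeq0.5$ and meets neither condition.

\section{Comments on anthropic bias}

If atoms select the light masses, then the fits (\ref{fit}) are biased, and one
may worry that this last conclusion is an artifact. Ref.~\cite{DDR} addressed
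the bias by dropping the first generation. The joint distribution lets us do
this while keeping the correlations. A selection that depends only on $v$ and
the three lightest masses leaves unchanged the distribution of the heavier
couplings given the lightest ones.

For $h_-=0$ the conditional likelihood is $\prod f/f_3$, from (\ref{exp}) and
(\ref{f3}). Relative to its limit at $a\to0$, its logarithm is $0.2$, $-0.5$,
$-2.5$ and $-8.9$ at $a=0.02$, $0.06$, $1/9$ and $2/9$. The thresholds for $n=1$
and $n=2$ are thus disfavored by about $2.7$ and $9.1$ in the log likelihood.

There is also a test which does not use the expansion in $\epsilon$. Take
$h_-=0$, $h_+=1$ and $0<\lambda<1$. At any $v$, the heaviest lepton obeys
\begin{equation}\label{tau}
\Pr(h_1\le\lambda\mid{\rm atoms})\le3\,(\sqrt3\,\lambda^2)^{3a}.
\end{equation}
To see this, fix the quark masses, so that (\ref{atoms}) becomes a condition
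$h_3\le y$ on the leptons. If $h_1\le\lambda$, all nine moduli are at most
$\lambda$. That event has probability $\lambda^{9a}$, and conditioned on it the
matrix is distributed as $\lambda Y$. So
\[
\Pr(h_1\le\lambda,\ h_3\le y)\le\lambda^{9a}\Pr(h_3\le y/\lambda).
\]
Let $d_i$ be the distance of row $i$ from the span of the other two. The
identity $\sum d_i^{-2}={\rm tr}\,(YY^\dagger)^{-1}=\sum h_k^{-2}$ gives
$h_3\le\min_id_i\le\sqrt3\,h_3$. Scaling the first row alone gives
$\Pr(d_1\le rx)\ge r^{3a}\Pr(d_1\le x)$ for $r\le1$. Therefore
\[
\Pr(h_3\le y/\lambda)\le3\Pr(d_1\le\sqrt3\,y/\lambda)
\le3\,(\sqrt3/\lambda)^{3a}\Pr(h_3\le y),
\]
which proves (\ref{tau}). The tau has $h_\tau/h_+=7.9\times10^{-3}$. For every
weight without an endpoint that confines $v$ when $n=2$, fewer than $0.7\%$ of
the domains with atoms have so small a coupling for their heaviest lepton.

\section{Comments}

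Within the power law family, the observed masses indicate that an atomic
explanation of the weak scale needs a lower endpoint in the weight. Whether the
confined value of $v$ lies near ours then depends on where that endpoint
is~\cite{DDRT}. Constraints that involve the weak interactions directly have not
been included, and could confine $v$ by other means.

Equations (\ref{err}), (\ref{main}), (\ref{power}), (\ref{tail}) and (\ref{tau})
are exact statements about the ensemble. The likelihood fits are less secure.
They identify $\ell_k$ with $s_k$, and the constant in (\ref{err}) is too crude
to certify their accuracy at realistic $\epsilon$. The quoted errors are
statistical only, at fixed endpoints. The ensemble itself also has a known
defect: independent up and down matrices do not explain why the weak current
pairs quarks of the same generation~\cite{DDR,HSW}. The natural next step is to
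extend (\ref{main}) to correlated matrices and to the mixing angles.

\begin{thebibliography}{99}
\bibitem{talk} J.~F.~Donoghue, \emph{Fine tunings and quark masses:
Phenomenology of multiple domain theories}, talk at the EPS HEP Conference,
Tampere (1999).
\bibitem{weight} J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 57} (1998) 5499.
\bibitem{ABDS} V.~Agrawal, S.~M.~Barr, J.~F.~Donoghue and D.~Seckel,
Phys.\ Rev.\ D {\bf 57} (1998) 5480.
\bibitem{DDR} J.~F.~Donoghue, K.~Dutta and A.~Ross, \emph{Quark and lepton
masses and mixing in the landscape}, hep-ph/0511219.
\bibitem{HSW} L.~J.~Hall, M.~P.~Salem and T.~Watari, \emph{Statistical
understanding of quark and lepton masses in Gaussian landscapes},
arXiv:0707.3446, Section 2.
\bibitem{DDRT} J.~F.~Donoghue, K.~Dutta, A.~Ross and M.~Tegmark, \emph{Likely
values of the Higgs vev}, arXiv:0903.1024.
\bibitem{maxplus} B.~De~Schutter and B.~De~Moor, SIAM Review {\bf 44} (2002)
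417; J.~Hook, Linear Algebra Appl.\ {\bf 486} (2015) 419.
\bibitem{LTT} J.~Lee, F.~Takahashi and Y.-D.~Tsai, arXiv:2603.12320.
\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani, Combinatorica
{\bf 7} (1987) 105.
\bibitem{NPS} C.~Nair, B.~Prabhakar and M.~Sharma, Random Structures and
Algorithms {\bf 27} (2005) 413.
\bibitem{Nair} C.~Nair, \emph{Towards the distribution of the smallest matching
in the random assignment problem}, cond-mat/0407087.
\bibitem{AS} S.~E.~Alm and G.~B.~Sorkin, Combin.\ Probab.\ Comput.\ {\bf 11}
(2002) 217.
\bibitem{W} J.~W\"astlund, \emph{Moment generating functions in combinatorial
optimization: Bipartite matching}, arXiv:2602.07563.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, \emph{Updated running quark and
lepton parameters at various scales}, arXiv:2510.01312.
\bibitem{GJP} O.~Gedalia, A.~Jenkins and G.~Perez, \emph{Why do we observe a
weak force? The hierarchy problem in the multiverse}, arXiv:1010.2626.
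\bibitem{DD} T.~Damour and J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 78} (2008) 014014.
\end{thebibliography}

\end{document}
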